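\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\h}{\mathsf{h}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Capacity Cost of Local Decoding\\ in Gaussian Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uplink of a Gaussian cellular network in which each message must be decoded from the base stations within $r$ hops of its sender. We determine how quickly the sum capacity approaches that of centralized processing at a fixed signal-to-noise ratio. On every network, whatever its size and topology, layered single-user codes lose only $O(1/r)$ nats per base station. A converse valid for all codes shows that this order is optimal in the worst case. The converse comes from an exact result: on locally tree-like fading networks with many weak links and received power $P$, the sum capacity per base station tends to $\frac r2\,(1-(1+P)^{-1/r})$. On planar networks, and in Wyner's linear and hexagonal models, the loss is instead exponentially small in $r$. Finally, we show that in the linear soft-handoff model no code makes the loss decay faster than exponentially.
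\end{abstract}

\section{Introduction}

We study the uplink of a large cellular network in which no processor sees all of the received signals. Wyner~\cite{wyner} and Hanly and Whiting~\cite{hanly} showed that joint processing of all base stations turns such a network into one multiple-access channel (MAC), whose capacity is known. A processor for the whole network is not practical, and much of the later literature asks how much of this capacity survives when cooperation is local~\cite{gesbert}. The usual approach is to divide the network into disjoint clusters. Interference across the cluster boundaries then remains~\cite{lozano}. In a lattice, clusters of radius $r$ leave a fraction of order $1/r$ of the cells on a boundary. In a large expander, they leave a constant fraction there for every fixed $r$.

Levy and Shamai~\cite{levy} study a less restrictive model, in which each message is decoded from a window of base stations around its sender and the windows may overlap. Achievable rates with local cooperation in Wyner-type networks are also given by Simeone \textit{et al.}~\cite{simeone}, and by Khina \textit{et al.}~\cite{khina}, who combine overlapping clusters with layered transmission. The sharpest results concern the high signal-to-noise ratio (SNR) limit of linear networks. Lapidoth \textit{et al.}~\cite{lapidoth} find the multiplexing gain of the soft-handoff model, which falls short of the centralized value by an amount inversely proportional to the window size. Wigger \textit{et al.}~\cite{wigger} study its dependence on the number of conferencing rounds. These results leave two questions open at finite SNR. Is there a radius, independent of the size and topology of the network, that brings the sum rate close to the centralized capacity? If so, what is the best rate of convergence that any code can achieve?

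In this paper, we answer both questions. We assume that the receivers know the channel gains and that the backhaul limits only the distance over which signals are shared. Let $C_r$ be the sum capacity per base station with radius $r$, and let $C_\infty$ be the centralized value.

In Section~\ref{sec:general}, we show that $C_r\ge(1-S(2S+3)/r)\,C_\infty$ on every network whose channel matrix has squared norm at most $S$. The whole capacity region is approximated as well. In Section~\ref{sec:tree}, we find the limiting value of $C_r$ for a family of networks with many weak links. Together, these results show that the worst-case value of $C_\infty-C_r$ is $\Theta(1/r)$ for each $S$. Section~\ref{sec:planar} treats networks with low-dimensional geometry. There the boundary loss of clustering can be avoided, and $C_\infty-C_r\le e^{-\Omega(r)}$. For the soft-handoff model we prove that the loss is $e^{-\Theta(r)}$, in contrast with the $1/r$ loss in multiplexing gain.

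Our proofs use several known techniques. Splitting every user into power layers, and decoding all layers of the same index in parallel, is the method of Cheng~\cite{cheng} and of Cao and Yeh~\cite{caoyeh} for a MAC with one receiver. We combine it with polynomial approximations of a matrix inverse~\cite{demko,moshavi}. The summation in our converse is modeled on area theorems for iterative decoding~\cite{ashikhmin}, which give a similar bound on the number of iterations for code ensembles on the erasure channel~\cite{sason}. To cover arbitrary codes, we use weak side information as in~\cite{montanari} and a central limit argument for random projections as in~\cite{diaconis,reeves}.

\section{Networks with Arbitrary Topology}\label{sec:general}

A network is a finite bipartite graph between a set $\mathcal U$ of users and a set of $n$ single-antenna base stations. We write $\partial x$ for the neighbors of a vertex $x$. At time $t$ the stations receive
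\[
Y(t)=H(t)X(t)+Z(t),\qquad Z(t)\sim\mathcal N(0,I_n).
\]
All quantities are real, and logarithms are natural. The entry $H_{au}$ is zero unless station $a$ and user $u$ are adjacent. The matrices $H(t)$ are i.i.d.\ and may be deterministic. The gains, the noise vectors and the messages are independent. Station $a$ observes $Y_a$ and its own row $H_a$, while the transmitters know only the law of $H$. Each user maps a uniform message to a codeword $X_u\in\mathbb R^N$ with $\|X_u\|^2\le N$. We write $h_u$ for column $u$ of $H$. The SNR is measured by a number $S>0$ such that
\begin{equation}\label{eq:norm}
\|H\|^2\le S\quad\text{almost surely},
\end{equation}
where $\|H\|$ is the operator norm. We put $\theta=S/(1+S)$.

Let $\dist(u,w)$ be half the graph distance between users $u$ and $w$. Let $B_r(u)$ be the set of stations at graph distance at most $2r-1$ from $u$, so that $B_1(u)=\partial u$. A code has \textit{radius} $r$ if the estimate of the message of each user $u$ depends only on the observations of the stations in $B_r(u)$. These are the observations available to the stations in $\partial u$ after $r-1$ rounds of unlimited-rate conferencing between stations that share a user.

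Let $\mathcal C_r$ be the capacity region for codes of radius $r$, under vanishing average error probability. It is compact, and convex by time sharing. Let $C_r$ be its largest sum rate divided by $n$. The centralized region $\mathcal C_\infty$ consists of the nonnegative rate vectors that satisfy~\cite{tse}
\[
\sum_{u\in\mathcal T}R_u\le \mathcal I(\mathcal T):=\frac12\,\E\log\det\Big(I+\sum_{u\in\mathcal T}h_uh_u^T\Big)\qquad\text{for all }\mathcal T\subseteq\mathcal U,
\]
and $C_\infty=\mathcal I(\mathcal U)/n$.

For a nonnegative diagonal matrix $Q$ of user powers, define
\[
g_u(Q)=h_u^T(I+HQH^T)^{-1}h_u .
\]
Let $g_u^m(Q)$ be the same quantity computed from the rows in $B_m(u)$ alone. Equivalently,
\begin{equation}\label{eq:var}
g^m_u(Q)=\max_f\ \big\{2f^Th_u-f^T(I+HQH^T)f\big\},
\end{equation}
where $f$ ranges over the vectors supported on $B_m(u)$.

A local decoder has two disadvantages. It sees fewer stations, and it has cancelled less of a distant user's signal than of a nearby user's. The first lemma bounds both effects.

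\begin{lemma}\label{le:filter}
Let $m\ge1$, $\delta\ge0$, and let $Q,Q'$ be diagonal with $0\preceq Q\preceq I$ and $Q'\succeq0$. Suppose that $Q'_w\le Q_w+\delta\max\{1,\dist(u,w)\}$ whenever $\dist(u,w)\le m$. Then
\[
g^m_u(Q')\ge\big(1-\theta^{2m}-\delta S(1+S)\big)\,g_u(Q).
\]
\end{lemma}

\textit{Proof:} Put $\Lambda=I+HQH^T$ and $T=I-\Lambda/(1+S)$. By \eqref{eq:norm}, $0\preceq T\preceq\theta I$. For $j\ge0$ define
\[
f_j=\frac1{1+S}\sum_{i=0}^{j-1}T^ih_u=(I-T^j)\Lambda^{-1}h_u .
\]
Then $f_0=0$. For $j\ge1$, the vector $f_j$ is supported on $B_j(u)$, and $H^Tf_j$ is supported on the users within distance $j$ of $u$. Since $T$ and $\Lambda$ commute,
\begin{equation}\label{eq:trunc}
2f_m^Th_u-f_m^T\Lambda f_m=h_u^T(I-T^{2m})\Lambda^{-1}h_u\ge(1-\theta^{2m})\,g_u(Q).
\end{equation}
For $0\le j\le m$ we have $0\preceq T^j-T^m\preceq\theta^jI$. Hence
\[
\|H^T(f_m-f_j)\|^2\le S\theta^{2j}\|\Lambda^{-1}h_u\|^2\le S\theta^{2j}g_u(Q).
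\]
Let $y=H^Tf_m$. It agrees with $H^T(f_m-f_j)$ on all users at distance more than $j$ from $u$. Therefore
\begin{align*}
\sum_w(Q'_w-Q_w)y_w^2
&\le\delta\Big(\|y\|^2+\sum_{j=1}^{m-1}\ \sum_{w:\,\dist(u,w)>j}y_w^2\Big)\\
&\le\delta S\,g_u(Q)\sum_{j\ge0}\theta^{2j}\ \le\ \delta S(1+S)\,g_u(Q).
\end{align*}
Subtract this from \eqref{eq:trunc} and take $f=f_m$ in \eqref{eq:var}. \qed

We now describe the coding scheme. A \textit{schedule} with step $\delta$ is a sequence of diagonal matrices $I=Q(0)\succeq Q(1)\succeq\dots\succeq Q(L)=0$ with $Q(k-1)-Q(k)\preceq\delta I$. We extend it to $\tau\in[0,L]$ by linear interpolation and define
\[
R_u^*=-\frac12\,\E\int_0^L\dot Q_u(\tau)\,g_u(Q(\tau))\,d\tau .
\]
The derivative of $\log\det(I+HQH^T)$ with respect to $Q_u$ is $g_u(Q)$. Thus
\begin{equation}\label{eq:sum}
\sum_uR_u^*=nC_\infty .
\end{equation}

User $u$ sends the sum of $L$ independently coded Gaussian layers. Layer $k$ has power $p_{uk}=Q_u(k-1)-Q_u(k)$. It is decoded from the signals at $B_m(u)$, after the estimates of all layers $l$ of all users $w$ with
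\begin{equation}\label{eq:cone}
\dist(u,w)\le m,\qquad l\le k-\max\{1,\dist(u,w)\}
\end{equation}
have been subtracted. All remaining layers are treated as noise. Cancellation thus lags by one layer for each hop. Because of this lag, the radius needed is about $m+L$ and not $mL$.

\begin{lemma}\label{le:scheme}
The scheme has radius $m+L-1$, and it achieves the rates
\[
\big(1-\theta^{2m}-\delta S(1+S)\big)^+R_u^*,\qquad u\in\mathcal U .
\]
\end{lemma}

\textit{Proof:} Condition \eqref{eq:cone} implies $B_{m+l-1}(w)\subseteq B_{m+k-1}(u)$. By induction on $k$, the estimate of layer $k$ of user $u$ depends only on the observations in $B_{m+k-1}(u)$. This gives the radius.

The error probability is at most the sum of the error probabilities of the single-layer decoders when the layers in \eqref{eq:cone} are supplied correctly. In that case user $w$ has residual power $Q'_w=Q_w\big((k-\max\{1,\dist(u,w)\})^+\big)$. Let $\Omega$ be the restriction of $I+HQ'H^T$ to $B_m(u)$. Gaussian random coding, with an arbitrarily small power backoff, achieves for this layer any rate below
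\begin{equation}\label{eq:layer}
\frac12\,\E\log\frac{\det\Omega}{\det(\Omega-p_{uk}h_uh_u^T)}
=-\frac12\,\E\log\big(1-p_{uk}\,g^m_u(Q')\big)\ge\frac{p_{uk}}2\,\E\,g_u^m(Q').
\end{equation}
Lemma~\ref{le:filter} applies with $Q=Q(\tau)$ for every $\tau\in[k-1,k]$. Average over this interval and sum over $k$. \qed

\begin{theorem}\label{thm:ach}
Every network that satisfies \eqref{eq:norm} has, for all $r\ge1$,
\[
C_r\ge\Big(1-\frac{S(2S+3)}{r}\Big)C_\infty .
\]
\end{theorem}

\textit{Proof:} Take $m=\lceil r/2\rceil$, $L=\lfloor r/2\rfloor+1$ and $Q(k)=(1-k/L)I$. The radius is $r$. Also $\delta\le2/r$ and $\theta^{2m}\le(1+1/S)^{-r}\le S/r$. Apply Lemma~\ref{le:scheme} and \eqref{eq:sum}. \qed

Other schedules approximate the rest of the capacity region.

\begin{corollary}\label{cor:region}
For every $R\in\mathcal C_\infty$ there is an $R'\in\mathcal C_r$ with
\[
\frac1n\sum_u(R_u-R'_u)^+\le\frac{3(1+S)^2}{\sqrt r}\,C_\infty .
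\]
\end{corollary}

\textit{Proof:} Keep $m$ and $L$ as above, and let $K=\lfloor\sqrt L\rfloor$. Then $\sqrt r/3\le K\le r$. Given weights $\mu\in[0,1]^{\mathcal U}$, round each $\mu_u$ up to $\mu_u'\in\{1/K,\dots,1\}$. Use the schedule of length $K^2$ that takes these $K$ classes of users in increasing order of $\mu'$ and lowers the power of each class from $1$ to $0$ in $K$ equal steps.

Let $\mathcal T_i=\{u:\mu'_u\ge i/K\}$. As in \eqref{eq:sum}, $\sum_{u\in\mathcal T_i}R^*_u=\mathcal I(\mathcal T_i)$. Hence
\[
\mu'\cdot R^*=\frac1K\sum_{i=1}^K\mathcal I(\mathcal T_i)\ge\mu'\cdot R\ge\mu\cdot R .
\]
By Lemma~\ref{le:scheme}, $R'=(1-(S^2+2S)/K)^+R^*$ belongs to $\mathcal C_r$. Since $\mu'_u-\mu_u\le1/K$, we get $\mu\cdot(R-R')\le nC_\infty(1+S)^2/K$. By the minimax theorem, a single $R'\in\mathcal C_r$ satisfies this inequality for all $\mu$. Maximizing over $\mu$ completes the proof. \qed

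\section{Locally Tree-like Networks}\label{sec:tree}

We next show that no code improves on the order $1/r$. Fix $P>0$ and integers $r,\beta\ge1$ and $D\ge3$. Put $d=\beta D$ and $\gamma=\sqrt{P/d}$. Take a bipartite graph of girth greater than $4r$ in which every user has degree $D$ and every station has degree $d$. Such graphs exist~\cite{furedi}, and they have $\beta$ users per station.

Marcus, Spielman and Srivastava~\cite{mss} proved that every graph has a signing whose adjacency eigenvalues are at most the spectral radius of its universal cover. Here that radius is $\sqrt{d-1}+\sqrt{D-1}$. Since the graph is bipartite, the resulting signed biadjacency matrix $H_0$ has $\|H_0\|\le\sqrt d+\sqrt D$. Define the network $\mathcal N$ by
\[
H(t)=\gamma\,\Sigma(t)H_0\Sigma'(t),
\]
where $\Sigma(t)$ and $\Sigma'(t)$ are diagonal matrices of independent uniform signs. Each station receives power at most $P$, and
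\begin{equation}\label{eq:normN}
\|H\|^2\le P(1+\beta^{-1/2})^2 .
\end{equation}

The edges that meet $B_r(u)$ form a tree, so their signs are independent and uniform. Each user's error probability is therefore unchanged if all edges of the graph receive independent uniform signs. We make this replacement when we bound $C_r$ from above.

\subsection{Reduction to a Single Station}

Fix a code. Let $U_u$ be any side information generated from $X_u$ with private randomness. For each edge $(u,a)$ and $0\le k\le r-1$, define recursively
\[
G^k_{ua}=\big(U_u,\ (F^{k-1}_{bu})_{b\in\partial u\setminus a}\big),\qquad
F^k_{au}=\big(Y_a,\ H_a,\ (G^k_{wa})_{w\in\partial a\setminus u}\big),
\]
where $F^{-1}_{bu}$ is empty, and $Y_a$ and $H_a$ now denote whole blocks. Thus $G^k_{ua}$ is what can be collected within $k$ hops of $u$ without passing through $a$. We also put
\[
G^r_{ua}=(X_u,G^{r-1}_{ua}),\qquad G^k_a=(G^k_{ua})_{u\in\partial a},\qquad V^k_u=\big(U_u,(F^{k-1}_{au})_{a\in\partial u}\big).
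\]
Each of these variables contains its predecessor in $k$, and $V_u^r$ contains all observations in $B_r(u)$.

\begin{lemma}\label{le:tree}
Suppose that the girth exceeds $4r$ and the rows of $H$ are independent. Then for every code and every user $u$,
\[
I(X_u;V^r_u\mid U_u)\le\sum_{a\in\partial u}\sum_{k=0}^{r-1}I(G^{k+1}_{ua};Y_a\mid G^k_a,H_a).
\]
\end{lemma}

When summed over the users of one station, the terms on the right have the form of the sum rate of $r$ stages of parallel successive decoding. The lemma therefore bounds every code of radius $r$ by a layered one.

\textit{Proof:} Distinct branches of a tree involve disjoint sets of users, gains and noises. This gives two facts.
\begin{enumerate}
\item[(a)] Given $X_u$, the variables $U_u$ and $F^{r-1}_{au}$, $a\in\partial u$, are independent.
\item[(b)] For each station $a$, the variables $G^r_{wa}$, $w\in\partial a$, together with $H_a$ and $Z_a$, are independent.
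\end{enumerate}
By (a), the variables $F^k_{au}$, $a\in\partial u$, are independent given $(X_u,V^k_u)$. The chain rule then gives
\[
I(X_u;V^r_u\mid U_u)=\sum_{k=0}^{r-1}I\big(X_u;(F^k_{au})_{a\in\partial u}\mid V^k_u\big)\le\sum_{a\in\partial u}\sum_{k=0}^{r-1}I(X_u;F^k_{au}\mid V_u^k).
\]
Fix $a$ and omit the subscripts. Since $V^k=(G^k,F^{k-1})$, the inner sum equals
\[
\sum_{k=0}^{r-1}\big[I(X;F^k\mid G^k)-I(X;F^{k-1}\mid G^k)\big]
=\sum_{k=0}^{r-1}\big[I(X;F^k\mid G^k)-I(X;F^{k}\mid G^{k+1})\big].
\]
The index can be shifted because $F^{-1}$ is empty and $G^r$ contains $X$. By (a), $F^k$ and $G^{k+1}$ are independent given $X$. The $k$th term on the right is therefore $I(G^{k+1};F^k\mid G^k)$. By (b), this equals $I(G^{k+1}_{ua};Y_a\mid G^k_a,H_a)$. \qed

To evaluate these terms we need the entropy of one station's signal. For a finitely valued $X\in\mathbb R^N$, write $\mmse(X|G)=\E\|X-\E[X|G]\|^2$, and let
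\[
\Delta(X,G)=\frac1N\big[\mmse(X\mid G)-\mmse(X\mid G,\gamma X+Z')\big],
\]
where $Z'$ is an independent standard Gaussian vector. This measures how much one more weak link reveals about $X$.

\begin{lemma}\label{le:clt}
For all $P,A,\eta>0$ there is a constant $c=c(P,A,\eta)$ such that the following holds for all $d$ and $N$. Let $(X_w,G_w)$, $1\le w\le d$, be independent pairs. Suppose that every coordinate of $\xi_w=X_w-\E[X_w|G_w]$ is at most $A$ in absolute value. Let
\[
Y(t)=\gamma\sum_w\epsilon_w(t)X_w(t)+Z(t),\qquad v(t)=\gamma^2\sum_w\E\,\xi_w(t)^2,
\]
where $\gamma^2=P/d$, and the uniform signs $\epsilon_w(t)$ and standard Gaussians $Z(t)$ are independent of each other and of the pairs. Then
\[
0\le\sum_{t=1}^N\frac12\log\big(2\pi e(1+v(t))\big)-\h(Y\mid G_1,\dots,G_d,\epsilon)\le N\Big[\eta+\frac cd\Big(1+\sum_w\Delta(X_w,G_w)\Big)\Big].
\]
\end{lemma}

\textit{Proof:} The proof is given in the Appendix. \qed

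\subsection{The Limiting Capacity}

Define the increasing concave function
\[
\Phi_r(P)=\frac r2\Big(1-(1+P)^{-1/r}\Big).
\]

\begin{theorem}\label{thm:exact}
For all $P,r,\beta$ and $\varepsilon>0$, and all sufficiently large $D$, every network $\mathcal N$ constructed above satisfies
\[
\frac{\beta}{\beta+1}\,\Phi_r(P)\le C_r\le\Phi_r(P)+\varepsilon .
\]
In particular, $C_r\to\Phi_r(P)$ as $D\to\infty$ and then $\beta\to\infty$.
\end{theorem}

\textit{Proof:} For the lower bound, use the scheme of Section~\ref{sec:general} with $m=1$, $L=r$ and $Q(k)=q_kI$, where $1+Pq_k=(1+P)^{1-k/r}$. This is the geometric power split of~\cite{caoyeh}. We have $\|h_u\|^2=P/\beta$. Since the girth exceeds $4$,
\[
\|H^Th_u\|^2=\|h_u\|^4+D(d-1)\gamma^4\le\|h_u\|^2P(1+1/\beta).
\]
Taking the best multiple of $h_u$ in \eqref{eq:var} gives
\[
g^1_u(qI)\ge\frac{\|h_u\|^4}{\|h_u\|^2+q\|H^Th_u\|^2}\ge\frac{P}{(\beta+1)(1+qP)} .
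\]
By \eqref{eq:layer}, the sum rate per station is at least
\[
\frac{\beta}{2(\beta+1)}\sum_{k=1}^r\frac{P(q_{k-1}-q_k)}{1+Pq_{k-1}}=\frac\beta{\beta+1}\Phi_r(P).
\]

For the upper bound, fix $A,\eta>0$ and a positive integer $M\le d$. Consider any code of radius $r$. We proceed in three steps.

\textit{Step 1: Choice of side information.} Let $\hat X_u$ be $X_u$ with each coordinate rounded to a nearest multiple of $A$. For a parameter $s\ge0$, put
\[
U_u=\big(\hat X_u,\ \sqrt s\,X_u+Z'_u\big),
\]
with independent standard Gaussian vectors $Z_u'$. Each $G^k_{ua}$ contains $\hat X_u$, so the coordinates of $X_u-\E[X_u|G^k_{ua}]$ are bounded by $A$. Let $\zeta(A)$ be the largest entropy of an integer-valued random variable whose mean absolute value is at most $2/A$. Then $\zeta(A)\to0$ as $A\to\infty$. Since $|\hat X_u(t)|\le2|X_u(t)|$, the power constraint and the concavity of entropy show that $\hat X_u$ has entropy at most $N\zeta(A)$. Hence
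\begin{equation}\label{eq:side}
I(X_u;U_u)\le N\big(\zeta(A)+s/2\big).
\end{equation}

Let $e^k_{ua}(s)=\mmse(X_u|G^k_{ua})/N\in[0,1]$ and $\Delta^k_{ua}(s)=\Delta(X_u,G^k_{ua})$. With independent randomness, a Gaussian observation at SNR $s+\gamma^2$ can be split into two conditionally independent observations at SNRs $s$ and $\gamma^2$. The pair $(G^k_{ua},\gamma X_u+Z')$ at parameter $s$ can thus be simulated from $G^k_{ua}$ at parameter $s+\gamma^2$. It follows that
\[
\Delta^k_{ua}(s)\le e^k_{ua}(s)-e^k_{ua}(s+\gamma^2).
\]
The right side telescopes over the $\lceil\sqrt d\,\rceil$ values $s=0,\gamma^2,2\gamma^2,\dots$. There are $nd$ edges, and $\Delta^r_{ua}=0$. We can therefore fix an $s\le P/\sqrt d$ for which
\begin{equation}\label{eq:pin}
\sum_a\sum_{u\in\partial a}\sum_{k=0}^{r}\Delta^k_{ua}\le nr\sqrt d .
\end{equation}

\textit{Step 2: One station.} Fix a station $a$, and let
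\[
v_k(t)=\gamma^2\sum_{u\in\partial a}\E\big(X_u(t)-\E[X_u(t)|G^k_{ua}]\big)^2 .
\]
Then $v_r(t)=0$, and the average of $v_0(t)$ over $t$ is at most $P$. Divide $\partial a$ into $M$ groups of at most $2d/M$ users each. Fix $k<r$ and a group $J$. Let $\delta_J(t)$ be the amount by which $v_k(t)$ decreases when $G^k_{ua}$ is replaced by $G^{k+1}_{ua}$ for $u\in J$. Then
\[
0\le\delta_J(t)\le\min\{v_k(t),\,2PA^2/M\},\qquad\sum_J\delta_J(t)=v_k(t)-v_{k+1}(t).
\]
By fact (b), the variables $G^{k+1}_{ua}$, $u\in J$, are independent given $(G^k_a,H_a)$. Therefore
\begin{align*}
\sum_{u\in J}I(G^{k+1}_{ua};Y_a\mid G^k_a,H_a)
&\le\h(Y_a\mid G^k_a,H_a)-\h\big(Y_a\mid G^k_a,(G^{k+1}_{ua})_{u\in J},H_a\big)\\
&\le\frac12\sum_t\log\frac{1+v_k(t)}{1+v_k(t)-\delta_J(t)}+NE_{ak},
\end{align*}
where
\[
E_{ak}=\eta+\frac cd\Big(1+\sum_{u\in\partial a}(\Delta^k_{ua}+\Delta^{k+1}_{ua})\Big).
\]
Here we applied the left inequality of Lemma~\ref{le:clt} to the first entropy and the right inequality to the second. For $0\le\delta\le v$,
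\[
\log\frac{1+v}{1+v-\delta}\le\frac{\delta}{1+v-\delta}\le\frac{\delta(1+\delta)}{1+v}.
\]
The arithmetic--geometric mean inequality gives
\[
\frac12\sum_{k=0}^{r-1}\frac{v_k(t)-v_{k+1}(t)}{1+v_k(t)}=\frac12\Big(r-\sum_{k=0}^{r-1}\frac{1+v_{k+1}(t)}{1+v_k(t)}\Big)\le\Phi_r(v_0(t)).
\]
Summing over $J$, $k$ and $t$, and using the concavity of $\Phi_r$, we obtain
\begin{equation}\label{eq:station}
\frac1N\sum_{k=0}^{r-1}\sum_{u\in\partial a}I(G^{k+1}_{ua};Y_a\mid G^k_a,H_a)\le\Big(1+\frac{2PA^2}M\Big)\Phi_r(P)+M\sum_{k=0}^{r-1}E_{ak}.
\end{equation}

\textit{Step 3: The whole network.} Along a sequence of codes with vanishing error probability, Fano's inequality gives $NR_u\le I(X_u;U_u)+I(X_u;V^r_u|U_u)+o(N)$. Sum over the $\beta n$ users, and apply Lemma~\ref{le:tree} and \eqref{eq:side}--\eqref{eq:station}. The result is
\[
C_r\le\beta\Big(\zeta(A)+\frac{P}{2\sqrt d}\Big)+\Big(1+\frac{2PA^2}M\Big)\Phi_r(P)+Mr\Big(\eta+\frac{3c}{\sqrt d}\Big).
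\]
Choose $A$ large, then $M$ large, then $\eta$ small, and finally $d=\beta D$ large. The right side is then at most $\Phi_r(P)+\varepsilon$. \qed

We can now state the worst-case cost of local decoding. Let $\Gamma_r(S)$ be the supremum of $C_\infty-C_r$ over all networks that satisfy \eqref{eq:norm}.

\begin{corollary}\label{cor:gap}
Let $\lambda=\log(1+S)$. For all $S>0$ and $r\ge1$,
\[
\frac{\lambda^2}{4r+2\lambda}\ \le\ \Gamma_r(S)\ \le\ \frac{\lambda S(2S+3)}{2r}.
\]
Thus $\Gamma_r(S)=\Theta(1/r)$ for each $S$. For $S\le1$, $\Gamma_r(S)$ is within absolute constant factors of $S^2/r$.
\end{corollary}

\textit{Proof:} The upper bound follows from Theorem~\ref{thm:ach} and $C_\infty\le\lambda/2$.

For the lower bound, take $\mathcal N$ with $P=S/(1+\beta^{-1/2})^2$, which is allowed by \eqref{eq:normN}. The diagonal entries of $HH^T$ equal $P$. Each row has $d(D-1)$ other nonzero entries, all of magnitude $\gamma^2$. The eigenvalues of $HH^T$ therefore have mean $P$ and variance at most $P^2/\beta$. The second derivative of $\log(1+x)$ is at least $-1$ for $x\ge0$, so $C_\infty\ge\frac12\log(1+P)-P^2/(4\beta)$. Letting $D\to\infty$ and then $\beta\to\infty$ in Theorem~\ref{thm:exact} gives
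\[
\Gamma_r(S)\ge\frac\lambda2-\Phi_r(S)=\frac r2\big(x-1+e^{-x}\big),\qquad x=\lambda/r .
\]
The inequality $e^{-x}\ge(2-x)/(2+x)$ completes the proof. \qed

\section{Planar and Linear Networks}\label{sec:planar}

Networks with low-dimensional geometry behave much better than the worst case. We first give a scheme whose loss is exponentially small. We then prove an exponential lower bound for a linear network.

\subsection{Exponential Convergence}

Call a network \textit{$(K,\kappa)$-decomposable} if, for every integer $m\ge1$, its users can be divided into clusters of diameter at most $\kappa m$, and the clusters can be given $K$ colors, so that distinct clusters of one color are at distance more than $m$.

This is the condition of having Assouad--Nagata dimension at most $K-1$. All planar graphs satisfy it with $K=3$ and an absolute constant $\kappa$~\cite{bonamy}. So do all graphs that exclude a fixed minor, with $\kappa$ depending on the minor~\cite{distel,liu}. In Wyner's linear and hexagonal models, $\dist$ is comparable to Euclidean distance. Alternating intervals then give $K=2$ for the line, and a three-colored brick pattern gives $K=3$ for the plane.

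\begin{theorem}\label{thm:planar}
Every $(K,\kappa)$-decomposable network that satisfies \eqref{eq:norm} has
\[
C_r\ge(1-\theta^{2m})\,C_\infty,\qquad m=\Big\lfloor\frac{r}{K(\kappa+1)}\Big\rfloor .
\]
\end{theorem}

\textit{Proof:} We may assume $m\ge1$. Order the users by color, breaking ties arbitrarily. Let $Q^u$ be the diagonal indicator matrix of the users that come after $u$. The rates $R^*_u=\frac12\E\log(1+g_u(Q^u))$ of centralized successive decoding sum to $nC_\infty$.

Give each user one Gaussian codebook. Decode $u$ from $B_m(u)$ after subtracting the estimates of all earlier users within distance $m$. As in Lemma~\ref{le:scheme}, this achieves the rate $\frac12\E\log(1+g^m_u(Q^u))$. By Lemma~\ref{le:filter} with $\delta=0$ and the concavity of the logarithm, this rate is at least $(1-\theta^{2m})R_u^*$.

It remains to bound the radius. Consider a chain $u=u_0,u_1,\dots$ in which the estimate of each user relies on the next. The colors along the chain do not increase. Consecutive users of the same color are within distance $m$, so they lie in the same cluster. The chain thus visits at most $K$ clusters and stays within distance $K\kappa m+(K-1)m$ of $u$. Each of its estimates uses stations at most $m$ further hops away. The radius is therefore at most $K(\kappa+1)m\le r$. \qed

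\subsection{The Soft-handoff Model}

Let there be users $0,\dots,n$ and stations $1,\dots,n$, with
\[
Y_a=b_0X_a+b_1X_{a-1}+Z_a
\]
for fixed gains $b_0,b_1>0$. We may take $S=(b_0+b_1)^2$. Define $\sigma>0$ and $\rho\in(0,1)$ by
\begin{equation}\label{eq:ma}
\sigma^2(1+\rho^2)=1+b_0^2+b_1^2,\qquad\sigma^2\rho=b_0b_1 .
\end{equation}
In this model a decoded user separates the signals on its left from those on its right. Local decoding therefore forces the output to have finite memory along the line, while the output that attains $C_\infty$ has infinite memory. The next theorem quantifies the resulting loss.

\begin{theorem}\label{thm:line}
In the soft-handoff model, for every $r\ge1$,
\[
\frac{\rho^{2r+2}}{2\sigma^2}\le\liminf_{n\to\infty}(C_\infty-C_r)\le\limsup_{n\to\infty}(C_\infty-C_r)\le\frac{\theta^{2\lfloor r/4\rfloor}}2\log(1+S).
\]
\end{theorem}

\textit{Proof:} Alternating blocks of $m$ users show that the network is $(2,1)$-decomposable. Theorem~\ref{thm:planar} gives the upper bound.

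For the lower bound, take codes of radius $r$ with vanishing error probability. Subtracting the mean of each $X_u$, we may assume that the inputs are centered and that $\E\|X_u\|^2\le N$. Then $\frac1N\sum_t\E\,Y(t)Y(t)^T\preceq I+HH^T$. Let $\varphi$ be the density of $N$ independent $\mathcal N(0,I+HH^T)$ vectors, and let $\mathsf D$ be the relative entropy of the law of $Y$ with respect to $\varphi$. Since $\E[-\log\varphi(Y)]\le\h(\varphi)$, Fano's inequality gives
\begin{equation}\label{eq:div}
N\sum_uR_u\le\h(Y)-\h(Z)+o(N)\le NnC_\infty-\mathsf D+o(N).
\end{equation}
Under $\varphi$, the conditional law of $Y_a$ given $Y_{<a}$ is Gaussian with some mean $\sum_{j<a}c_{aj}Y_{a-j}$ and covariance $\sigma_a^2I_N$. Let $W_a=Y_a-\sum_{j<a}c_{aj}Y_{a-j}$. The chain rule gives $\mathsf D=\sum_a\mathsf D_a$, where
\[
\mathsf D_a=\frac N2\log(2\pi\sigma_a^2)+\frac{\E\|W_a\|^2}{2\sigma_a^2}-\h(Y_a\mid Y_{<a})\ \ge\ 0 .
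\]

Fix $a\ge r+2$ and put $u=a-r-1$. All stations in $B_r(u)$ precede $a$, so the conditional entropy of $X_u$ given $Y_{<a}$ is $o(N)$. Given $X_u$, the vectors $(Y_1,\dots,Y_u,Z_u)$ and $(Y_{u+1},\dots,Y_a)$ are independent. Hence $I(Y_a;Z_u|Y_{<a})=o(N)$.

Write $W_a=W'-c_{a,r+1}Z_u$. Then $W'$ is independent of $Z_u$, and $Y_a-W'$ is a function of $(Y_{<a},Z_u)$. Therefore
\[
\h(Y_a\mid Y_{<a})\le\h(W')+o(N)\le\frac N2\log(2\pi\sigma_a^2)+\frac{\E\|W'\|^2}{2\sigma_a^2}+o(N).
\]
Since $\E\|W_a\|^2=\E\|W'\|^2+Nc_{a,r+1}^2$, we get $\mathsf D_a\ge Nc_{a,r+1}^2/(2\sigma_a^2)-o(N)$. By \eqref{eq:div},
\[
C_\infty-C_r\ge\frac1n\sum_{a=r+2}^n\frac{c_{a,r+1}^2}{2\sigma_a^2}.
\]

By \eqref{eq:ma}, each coordinate of $(Y_a)_a$ is, under $\varphi$, a first-order moving average with coefficient $\rho$ and innovation variance $\sigma^2$. Its innovation given the infinite past is $\sum_{j\ge0}(-\rho)^jY_{a-j}$. The finite-past predictors converge in mean square to the infinite-past predictor. Their coefficients also converge, because the covariance matrix dominates the identity. Thus $\sigma_a\to\sigma$ and $|c_{a,r+1}|\to\rho^{r+1}$ as $a\to\infty$, and the lower bound follows. \qed

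\section{Concluding Remarks}

We have found the order of the capacity lost by decoding a Gaussian cellular uplink locally. At a fixed SNR, radius $O(1/\varepsilon)$ brings every network within $\varepsilon$ nats per station of centralized processing, and some networks require radius $\Omega(1/\varepsilon)$ with any code. On planar networks radius $O(\log(1/\varepsilon))$ suffices, and this order is already necessary on a line.

Some questions remain. The bounds of Corollary~\ref{cor:gap} do not match in their dependence on $S$ when $S$ is large. The networks of Section~\ref{sec:tree} have signs unknown to the transmitters, so our $1/r$ converse does not cover deterministic gains. We have not shown that the order $r^{-1/2}$ in Corollary~\ref{cor:region} is sharp, and we have placed no limit on the rates of the backhaul links.

\appendices
\section{Proof of Lemma~\ref{le:clt}}

Write $G=(G_1,\dots,G_d)$. Fix $t$, and abbreviate $v=v(t)$, $\xi=(\xi_w(t))_w$ and $e=(\epsilon_w(t))_w$. Note that $v\le PA^2$. Let $\mathcal F$ consist of $G$ and of the signs and outputs before time $t$. The signs after time $t$ are independent of $(\mathcal F,e,Y(t))$. Hence the $t$th term in the chain rule for $\h(Y|G,\epsilon)$ is $\h(W|\mathcal F,e)$, where
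\[
W=\gamma\langle e,\xi\rangle+Z(t).
\]
Since $\E W^2=1+v$, the left inequality of the lemma follows.

For the right inequality, put
\[
\Delta_{wt}=\E\big(\E[\xi_w(t)\mid G_w,\gamma X_w+Z']\big)^2,\qquad x=\frac1d\Big(1+\sum_w\Delta_{wt}\Big).
\]
We have $\sum_t\Delta_{wt}=N\Delta(X_w,G_w)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\h(W\mid\mathcal F,e)\ge\tfrac12\log\big(2\pi e(1+v)\big)-\eta-cx ,
\end{equation}
in which the $e$ inside the logarithm is Euler's number. Below, $c_1$ and $c_2$ depend only on $P$ and $A$, and $\xi_w$ means $\xi_w(t)$.

We first estimate two moments. The variables $\xi_w$ are independent and bounded by $A$, so
\begin{equation}\label{eq:shell}
\E\big(\gamma^2\|\xi\|^2-v\big)^2\le P^2A^4/d .
\end{equation}
Let $\mathcal G_w$ consist of $G$, all signs, all of $Y$, and all $X_i$ with $i\ne w$. Knowing the other inputs and the signs, one can reduce $Y$ to $\gamma X_w+Z'$, where $Z'(t')=\epsilon_w(t')Z(t')$. This $Z'$ is standard Gaussian and independent of the signs and the pairs. Hence $\E(\E[\xi_w|\mathcal G_w])^2=\Delta_{wt}$. For $i\ne w$, both $\mathcal F$ and $\xi_i$ are determined by $\mathcal G_w$. By Jensen's inequality,
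\[
\E\big(\E[\xi_i\xi_w\mid\mathcal F]\big)^2=\E\Big(\E\big[\xi_i\,\E[\xi_w|\mathcal G_w]\ \big|\ \mathcal F\big]\Big)^2\le A^2\Delta_{wt}.
\]
Let $\xi'$ be a conditionally independent copy of $\xi$ given $\mathcal F$, also independent of $e$. Then
\begin{equation}\label{eq:overlap}
\E\big(\gamma^2\langle\xi,\xi'\rangle\big)^2=\gamma^4\sum_{i,w}\E\big(\E[\xi_i\xi_w\mid\mathcal F]\big)^2\le\frac{P^2A^2}d\Big(A^2+\sum_w\Delta_{wt}\Big).
\end{equation}

We next compare characteristic functions. Let $\phi(\omega)=\E[\exp(\mathrm i\omega\gamma\langle e,\xi\rangle)\mid\mathcal F,e]$. The sign vector $e$ is independent of $(\mathcal F,\xi,\xi')$, so
\[
\E\,\phi(\omega)=\E\prod_w\cos(\omega\gamma\xi_w),\qquad\E|\phi(\omega)|^2=\E\prod_w\cos\big(\omega\gamma(\xi_w-\xi'_w)\big).
\]
We have $|\cos y-\exp(-y^2/2)|\le y^4/8$ for all real $y$. The two products are therefore within $2P^2A^4\omega^4/d$ of $\exp(-\omega^2\gamma^2\|\xi\|^2/2)$ and $\exp(-\omega^2\gamma^2\|\xi-\xi'\|^2/2)$, respectively. By \eqref{eq:shell} and \eqref{eq:overlap}, $\gamma^2\|\xi\|^2$ and $\gamma^2\|\xi-\xi'\|^2$ differ from $v$ and $2v$ by $O(\sqrt x)$ in mean absolute value. Expanding the square gives
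\[
\E\big|\phi(\omega)-\exp(-v\omega^2/2)\big|^2\le c_1(1+\omega^4)\sqrt x .
\]
Let $p$ be the conditional density of $W$ given $(\mathcal F,e)$. Its characteristic function is $\exp(-\omega^2/2)\phi(\omega)$. Let $p_0$ be the $\mathcal N(0,1+v)$ density. Parseval's identity gives
\begin{equation}\label{eq:L2}
\E\int(p-p_0)^2\le c_2\sqrt x .
\end{equation}

Finally, we pass to entropies. Both densities are bounded by $(2\pi)^{-1/2}<1$. On $[0,1]$ the function $\psi(y)=-y\log y$ is nonnegative and uniformly continuous. Choose $\ell$ such that $\int_{|y|>\ell}\psi(p_0(y))\,dy\le\eta/3$ for every $v\in[0,PA^2]$. Then choose $c_3$ such that
\[
|\psi(y)-\psi(y')|\le\frac{\eta}{6\ell}+c_3(y-y')^2\qquad\text{for all }y,y'\in[0,1].
\]
Both $\ell$ and $c_3$ depend only on $P$, $A$ and $\eta$. By \eqref{eq:L2},
\[
\h(W\mid\mathcal F,e)\ge\E\int_{-\ell}^{\ell}\psi(p)\ge\h(p_0)-\frac{2\eta}3-c_2c_3\sqrt x .
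\]
Since $c_2c_3\sqrt x\le\eta/3+cx$ with $c=3(c_2c_3)^2/(4\eta)$, this proves \eqref{eq:goal}. \qed

\end{document}
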